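\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Welfare Maximization on Graphs via Posted Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider markets in which buyers arrive in an unknown order and purchase a favorite bundle at posted item prices, breaking ties arbitrarily. The seller may revise the prices between arrivals. Cohen-Addad, Eden, Feldman and Fiat asked whether such prices can guarantee optimal welfare whenever the valuations are gross substitutes. We study this question on graphs, where buyers are vertices and each item is an edge joining the two buyers who want it.

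Our main result is a positive answer for arbitrary gross substitutes valuations on every simple planar graph, and more generally on every multigraph with no $6$-edge-connected subgraph. For endowed assignment and laminar concave valuations, we obtain a positive answer on every multigraph. The number of buyers, the bundle sizes and the number of ties are all unbounded, and any number of unit-demand buyers with arbitrary interests may be added. We also give optimal prices for every gross substitutes market with at most two optimal allocations. Finally, we show that the question for all multigraphs is equivalent to the question for two buyers. We do not resolve that case, and the question for general markets remains open.
\end{abstract}

\section{Introduction}

A seller who posts prices does not choose the outcome. She fixes the terms before she knows who comes next, and the arriving agent does whatever is best for herself. Moreover, an agent who is indifferent between several options may take the one that is worst for everybody else.

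Feldman, Fiat and Roytman~\cite{FFR17} met this difficulty in scheduling on related machines. Rather than force each job onto the machine chosen by a fixed algorithm, they relaxed the algorithm so that several choices were acceptable. They then built prices, one comparison at a time, that keep every selfish choice acceptable. Our scheme for combinatorial markets also accepts several outcomes.

\vspace{2mm}
{\bf Dynamic posted prices.}
A seller holds indivisible items and knows the valuations of the buyers, but not their order of arrival. Before each arrival she prices the remaining items. The buyer takes a bundle of maximum utility and leaves. The seller's goal is an allocation of maximum welfare.

For gross substitutes valuations, Walrasian prices exist~\cite{KC82}, but they lead to an optimal allocation only if somebody coordinates the ties~\cite{CEFF16,HMRRV16}. Cohen-Addad et al.~\cite{CEFF16} showed that for unit-demand buyers, dynamic prices need no coordinator. Their main open problem, restated in~\cite{BEF20,BKK21,BBS21}, is whether the same holds for all gross substitutes valuations. For this class in full generality, the answer was known only for markets with a unique optimal allocation~\cite{CEFF16}.

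\vspace{2mm}
{\bf Markets on graphs.}
In a \emph{graphical} market, the buyers are the vertices of a multigraph, the items are its edges, and a buyer's value depends only on the items incident with her. Such markets have been studied in mechanism design~\cite{CKK21} and in fair division~\cite{CFKS23}. They include all markets with two buyers. Already on a triangle, static prices cannot guarantee optimal welfare~\cite{CEFF16}.

\vspace{2mm}
{\bf Examples.}
Take two buyers and four items $a,b,c,d$. Buyer $1$ gains one unit for holding $a$ or $b$, and one unit for holding $c$ or $d$. Buyer $2$ gains one unit for holding $b$ or $c$, and one unit for holding $d$ or $a$. In an optimal allocation, one buyer gets $\{a,c\}$ and the other gets $\{b,d\}$. If every item costs $1/2$, buyer $1$ may take $\{a,d\}$, and a unit of welfare is lost.

We cannot repair this by aiming at one optimal allocation. For buyer $1$ to insist on $\{a,c\}$ and buyer $2$ on $\{b,d\}$, we would need $p_a<p_b<p_c<p_d<p_a$. Instead, let $a$ and $c$ cost $0.4$, and let $b$ and $d$ cost $0.6$. Now both buyers want $\{a,c\}$, and whoever comes first may have it. These prices aim at a different optimal allocation for each buyer. Our scheme does the same for the two sides of a cut, and then recurses. Appendix~\ref{app:example} gives an example with three buyers.

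\subsection{Our Model}

There is a finite set $S$ of items and a finite set of buyers. Buyer $t$ has a monotone valuation $v_t:2^S\to\R_{\ge0}$ with $v_t(\emptyset)=0$. For $p\in\R^S$, we write $p(X)=\sum_{s\in X}p(s)$. The \emph{demand family} of $t$ at prices $p$ consists of the bundles that maximize $v_t(X)-p(X)$. An allocation gives disjoint bundles $X_t$ to the buyers, and its welfare is $\sum_t v_t(X_t)$. A dynamic pricing scheme posts non-negative prices before each arrival. It is \emph{optimal} if it attains the maximum welfare for every arrival order and every choice of demanded bundles.

We write $X-a+b$ for the set obtained by removing $a$ and adding $b$. The symbol $\star$ stands for ``no item'', so adding or removing $\star$ has no effect. A function $f:2^S\to\R\cup\{-\infty\}$ is \emph{M$^\natural$-concave} if for all $X,Y$ and $a\in X\setminus Y$ there is $b\in(Y\setminus X)\cup\{\star\}$ with
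\[
f(X)+f(Y)\le f(X-a+b)+f(Y+a-b).
\]
All valuations in this paper are gross substitutes, which is the same as M$^\natural$-concave~\cite{FY03}.

An allocation is \emph{lean} if it has maximum welfare and, subject to that, allocates as few items as possible. Buyer $t$ \emph{contests} an item if some lean allocation gives it to her. A buyer is unit-demand if she values a bundle at its best item, and she is \emph{large} otherwise. Suppose that no item is contested by three large buyers. The \emph{conflict graph} is then the multigraph on the large buyers with one edge for each item contested by two of them. In a graphical market, it is a subgraph of the underlying multigraph. A multigraph is \emph{$6$-edge-connected} if it has at least two vertices and every cut has at least six edges.

Our last definition adapts strong base orderability of matroids.

\begin{definition}[Orderable]
Let $X,Y$ be members of a set family $\cD$. A \emph{pairing} for $X,Y$ is a collection of disjoint pairs, each with one element in $X\setminus Y$ and one in $Y\setminus X$, such that the following holds. Every set between $X\cap Y$ and $X\cup Y$ that contains exactly one element of each pair belongs to $\cD$. A family is \emph{orderable} if every two members have a pairing. A buyer is \emph{orderable} if all her demand families at positive prices are orderable.
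\end{definition}

The orderable valuations include assignment (OXS) valuations, the endowed assignment valuations of Hatfield and Milgrom~\cite{HM05}, laminar concave valuations, and weighted rank functions of strongly base orderable matroids. We verify this in Appendix~\ref{app:proofs}.

\subsection{Our Contributions}

We prove the following. Table~\ref{tab:results} compares these results with earlier ones.
\begin{enumerate}
\item An optimal dynamic pricing scheme exists if no item is contested by three large buyers, and every buyer in a $6$-edge-connected subgraph of the conflict graph is orderable (Theorem~\ref{thm:main}). This settles the question of~\cite{CEFF16} on simple planar graphs. It also settles it on all multigraphs for orderable valuations.
\item An optimal dynamic pricing scheme exists for every gross substitutes market with at most two optimal allocations (Theorem~\ref{thm:two}).
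\item All graphical gross substitutes markets admit optimal dynamic prices if and only if all two-buyer gross substitutes markets do (Theorem~\ref{thm:equiv}).
\end{enumerate}
The first result includes both existence theorems of~\cite{CEFF16}, for unit-demand buyers and for a unique optimum, since in those cases the conflict graph has no edges.

These results fall short of a full answer to the question of~\cite{CEFF16}. They do not cover items contested by three or more large buyers, nor arbitrary valuations inside a $6$-edge-connected subgraph. Our theorems assert existence, and we make no claim about running time.

\begin{table}[ht]
\caption{Markets that admit optimal dynamic prices.}
\label{tab:results}
\centering\small
\begin{tabular}{p{3.3cm}p{5.4cm}p{5.6cm}}
\toprule
Valuations & Previously & This paper\\
\midrule
Gross substitutes & One optimal allocation~\cite{CEFF16} & Every simple planar graph; at most two optimal allocations\\[1mm]
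Strongly base orderable matroid rank & Two buyers~\cite{BKK21} & Every multigraph\\[1mm]
Multi-demand & Four buyers, or demands at most three, or two optimal allocations~\cite{PX22} & Every multigraph, with any number of buyers and any demands\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Techniques}

{\bf Two Targets for One Cut.}
As in earlier work~\cite{CEFF16,BEF20,BBS21,PX22}, we start from Walrasian prices and perturb them to break ties. We split the buyers into two sides and treat each side as one merged buyer, who cares only about the items crossing the cut. Like~\cite{FFR17}, we do not insist on one outcome. Each side gets its own target, and the two targets may claim the same item. This is harmless, because only one buyer shops before the prices change.

We choose the targets to be as far apart as possible. That choice, and the analysis of its exchange digraph, come from the two-buyer theorem of B\'erczi, Kakimura and Kobayashi~\cite{BKK21}. The underlying two-coloring argument goes back to Davies and McDiarmid~\cite{DM76}. We add the observation that a pairing is never needed for two sets that differ on \emph{all} crossing items, because in that case the two sides can trade targets. Pairings always exist for sets that differ on at most four items. Hence every cut with at most five edges can be priced, whatever the valuations.

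\vspace{2mm}
{\bf Keeping the Sides Apart.}
Prices that steer a merged buyer need not steer its members. Moreover, the two sides may need different equilibrium prices for the same crossing item. Here we use the graph. On each side, only one buyer wants a given crossing item. We can therefore move its price away from that side's equilibrium price, in the direction that confirms the target, without disturbing anybody else on that side. Once the crossing items are decided, the two sides have no remaining item in common, and we price them independently at a smaller scale.

\vspace{2mm}
{\bf Graphs $\equiv$ Two Buyers.}
The recursion needs nothing beyond a solution to one two-buyer problem per cut. This gives the equivalence.

\subsection{Related Work}

\paragraph{Dynamic Prices for Online Problems.}
Pricing schemes for task systems, $k$-server and parking appear in~\cite{CEFJ15}, and schemes for makespan appear in~\cite{FFR17}. There, the types of future agents are unknown, and the goal is a good competitive ratio. Here, the types are known and the goal is exact optimality.

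\paragraph{Optimal Dynamic Prices.}
A multi-demand buyer adds up the values of her best few items. Optimal dynamic prices were given for three such buyers in~\cite{BEF20}, and for buyers with demand two in~\cite{BBS21}. Pashkovich and Xie~\cite{PX22} handled four buyers, demands up to three, and multi-demand markets with at most two optimal allocations. Their first two results allow many large buyers to contest one item, so they are incomparable with ours. Identical items with submodular valuations were treated in~\cite{EFRS18}. It was also shown in~\cite{BEF20} that any valuation outside gross substitutes can be combined with unit-demand buyers to form a market with no optimal dynamic prices.

\paragraph{Two Buyers and Matroids.}
The closest work to ours is~\cite{BKK21}. It studies a conjecture of D\"utting and V\'egh, that optimal prices exist for two buyers with matroid rank valuations. The conjecture is proved there when one matroid is a partition matroid or both are strongly base orderable. Weighted versions are reduced to the unweighted one. An exchange property similar to orderability was used in~\cite{OP15} to separate endowed assignment valuations from gross substitutes.

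\section{Pricing Markets on Graphs}
\label{sec:pricing}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Consider a gross substitutes market in which no item is contested by three large buyers. If every buyer in a $6$-edge-connected subgraph of the conflict graph is orderable, then the market admits an optimal dynamic pricing scheme.
\end{theorem}

Every simple planar graph has a vertex of degree at most five, and so does each of its subgraphs. We thus obtain the following.

\begin{corollary}
A graphical market admits an optimal dynamic pricing scheme if its graph is simple and planar, or if all its buyers are orderable. This remains true after adding any number of unit-demand buyers with arbitrary values.
\end{corollary}

A non-empty family $\cD$ is \emph{M$^\natural$-convex} if the function that is $0$ on $\cD$ and $-\infty$ elsewhere is M$^\natural$-concave. The exchange inequality shows that if $X\subseteq Y$ are members of such a family, then so is every set between them. An \emph{exchange} of $\cD$ at $X\in\cD$ is a pair $(a,b)$ with $a\ne b$ and $X-a+b\in\cD$, where $a$ is $\star$ or an item in $X$, and $b$ is $\star$ or an item outside $X$. We set $q(\star)=0$ for every price vector $q$.

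We use the following standard results; see~\cite{Mur03}, as well as~\cite{MS18} for (b) and~\cite{Fra84} for (f).

\begin{fact}\label{fact}
Let $\cD,\cD_1,\dots,\cD_n$ be M$^\natural$-convex families.
\begin{enumerate}
\item[(a)] Demand families of M$^\natural$-concave functions are M$^\natural$-convex. So is the family of complements of members of $\cD$, and so is the family obtained from $\cD$ by deleting items on which all members agree. For disjoint sets $I$ and $E$, consider the sets $Z\subseteq E$ such that $I\cup Z$ has a partition $(X_1,\dots,X_n)$ with $X_i\in\cD_i$. This family is M$^\natural$-convex if it is non-empty.
\item[(b)] If $X,Y\in\cD$, $|X|\le|Y|$ and $a\in X\setminus Y$, then some $b\in Y\setminus X$ has $X-a+b\in\cD$ and $Y+a-b\in\cD$.
\item[(c)] Let $f_1,\dots,f_n$ be M$^\natural$-concave on a common ground set, with $\sum_i f_i(X_i)$ finite for some partition of that set. There is a real vector $p$ such that, in every partition maximizing this sum, each $X_i$ maximizes $f_i-p$.
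\item[(d)] If $q(a)<q(b)$ for every exchange $(a,b)$ at $X\in\cD$, then $X$ is the unique minimizer of $q$ over $\cD$.
\item[(e)] Let $(a_1,b_1),\dots,(a_\ell,b_\ell)$ be exchanges at $X\in\cD$ on $2\ell$ distinct symbols, such that no $(a_i,b_j)$ with $i\ne j$ is an exchange at $X$. Performing all $\ell$ exchanges gives a member of $\cD$.
\item[(f)] Identifying sets with their incidence vectors, $\mathrm{conv}(\cD_1)\cap\mathrm{conv}(\cD_2)=\mathrm{conv}(\cD_1\cap\cD_2)$.
\end{enumerate}
\end{fact}

We repeatedly use one elementary observation. For small enough $\eta>0$, the best bundles at prices $p+\eta q$ are the minimizers of $q$ among the best bundles at prices $p$.

Most of the proof takes place in the following abstraction of a market's ties.

\begin{definition}[Network]
A \emph{network} is a loopless multigraph with edge set $F$, together with an M$^\natural$-convex family $\cD_t$ of subsets of $F_t$ for each vertex $t$. Here $F_t$ is the set of edges incident with $t$. An \emph{orientation} is a partition $(X_t)$ of $F$ with $X_t\in\cD_t$ for all $t$, and we require that one exists. A vector $q\in\R^F$ is \emph{decisive} if, for every $t$, it has a unique minimizer over $\cD_t$, and this minimizer is the part of $t$ in some orientation.
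\end{definition}

Different vertices may rely on different orientations. This is the flexibility that we exploit.

\subsection{Flex-Cut: Two Targets for One Cut}

We start with a network on two vertices, with edge set $E$ and families $\cA$ and $\cB$. A \emph{split} is a set $X\in\cA$ with $E\setminus X\in\cB$, so splits correspond to orientations. For splits $X$ and $X'$, let $H(X,X')$ be the digraph on $E\cup\{\star\}$ with two kinds of arcs. The $\cA$-arcs are the exchanges of $\cA$ at $X$. The $\cB$-arcs are the exchanges of $\cB$ at $E\setminus X'$.

\begin{algorithm}[ht]
\DontPrintSemicolon
Choose splits $X,X'$ that maximize $|X\sd X'|$\;
\If{$H(X,X')$ has a directed cycle}{Interchange $X$ and $X'$\;}
Number the vertices of $H(X,X')$ in a topological order\;
Return $q$, where $q(e)$ is the number of $e$ minus the number of $\star$\;
\caption{Flex-Cut\label{alg:cut}}
\end{algorithm}

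Suppose that $H(X,X')$ is acyclic when the numbering is made. By Fact~\ref{fact}(d), the unique minimizers of $q$ are then $X$ over $\cA$ and $E\setminus X'$ over $\cB$. Both belong to orientations, so $q$ is decisive. We therefore need to understand cycles.

\begin{lemma}\label{lem:cycle}
Let $X,X'$ be splits, and let $R=E\setminus(X\sd X')$. If $H(X,X')$ has a directed cycle, then there is a non-empty $Z\subseteq R$ with $X\sd Z\in\cA$ and $(E\setminus X')\sd Z\in\cB$.
\end{lemma}
\begin{proof}
Take a shortest directed cycle, and let $Z$ be the set of items on it. An item in $X\setminus X'$ lies in both $X$ and $E\setminus X'$, so no arc enters it. An item in $X'\setminus X$ lies in neither, so no arc leaves it. Hence $\emptyset\ne Z\subseteq R$.

An item in $X\cap X'$ is entered only by $\cB$-arcs and left only by $\cA$-arcs. The reverse holds for an item outside $X\cup X'$. Thus each item of $Z$ meets exactly one arc of each kind on the cycle.

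The cycle cannot contain two $\cA$-arcs $(a,\star)$ and $(\star,b)$. Otherwise $X-a$ and $X+b$ would be in $\cA$, and so would the set $X-a+b$ between them. Then $(a,b)$ would be an arc that shortens the cycle. The same holds for $\cB$-arcs. So the $\cA$-arcs of the cycle use distinct symbols and cover $Z$. A shortest cycle has no chord, so Fact~\ref{fact}(e) gives $X\sd Z\in\cA$. The argument for $\cB$ is identical.
\end{proof}

\begin{lemma}\label{lem:flex}
Suppose that, in each of $\cA$ and $\cB$, every two members that differ on fewer than $|E|$ items have a pairing. Then Flex-Cut returns a decisive vector.
\end{lemma}
\begin{proof}
Let $X,X'$ maximize $|X\sd X'|$, and let $R=E\setminus(X\sd X')$. Suppose that $H(X,X')$ has a cycle, and take $Z$ from Lemma~\ref{lem:cycle}. We claim that $Z=R$.

Otherwise, $W=(X\sd X')\cup Z$ is a proper subset of $E$. The members $X\sd Z$ and $X'$ of $\cA$ differ exactly on $W$. So do the members $E\setminus X$ and $(E\setminus X')\sd Z$ of $\cB$. Take a pairing for each of these two couples. The union of two matchings is bipartite, so $W$ has a partition into $W_1$ and $W_2$ that separates every pair of both pairings.

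Put $K=X\setminus W$. For $i=1,2$, the first pairing gives $K\cup W_i\in\cA$, and the second gives $(E\setminus(K\cup W))\cup W_i\in\cB$. Thus $K\cup W_1$ and $K\cup W_2$ are splits. They differ on $W$, which is strictly larger than $X\sd X'$. This contradiction proves the claim. In particular, $R\ne\emptyset$ and $X\sd R\in\cA$.

Now suppose that $H(X',X)$ also has a cycle. The same claim, with the roles interchanged, gives $(E\setminus X)\sd R\in\cB$. Then $X\sd R$ is a split that differs from $X'$ on all of $E$, which again contradicts maximality. Hence one of the two digraphs is acyclic.
\end{proof}

The hypothesis of Lemma~\ref{lem:flex} holds when both families are orderable. By the next lemma, it also holds whenever $|E|\le5$.

\begin{lemma}\label{lem:four}
In an M$^\natural$-convex family $\cD$, any two members $X,Y$ with $|X\sd Y|\le4$ have a pairing.
\end{lemma}
\begin{proof}
Assume that $|X|\ge|Y|$. If $Y\subseteq X$, the empty pairing works.

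Suppose that $Y\setminus X=\{b\}$. By Fact~\ref{fact}(b), some $a\in X\setminus Y$ has $Y-b+a\in\cD$ and $X-a+b\in\cD$. All sets between $Y-b+a$ and $X$ are in $\cD$, and so are all sets between $Y$ and $X-a+b$. Thus the single pair $\{a,b\}$ is a pairing.

In the remaining case, $X\setminus Y=\{a,a'\}$ and $Y\setminus X=\{b,b'\}$. By Fact~\ref{fact}(b), we may name the elements so that $X-a+b$ and $Y+a-b$ are in $\cD$. Then $\{a,b\}$ and $\{a',b'\}$ form a pairing.
\end{proof}

\subsection{Dynamic Pricing Scheme}

We now pass from two vertices to many. Partition the vertices of a network into non-empty sets $A$ and $B$. Let $E$ be the set of edges that cross the cut, and let $F_A$ and $F_B$ be the sets of edges inside the two sides. Define
\[
\cA=\{Z\subseteq E:\ F_A\cup Z\text{ has a partition }(X_t)_{t\in A}\text{ with }X_t\in\cD_t\text{ for all }t\in A\},
\]
and define $\cB$ in the same way. By Fact~\ref{fact}(a), these families form a network on two vertices, which we call the \emph{cut network}. Every orientation of the cut network extends to an orientation of the whole network.

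The next lemma turns prices for a merged buyer into prices for its members.

\begin{lemma}\label{lem:side}
Let $q\in\R^E$ have a unique minimizer $Z_A$ over $\cA$. There is $p_A\in\R^{F_A}$ such that, with prices $q$ on $E$ and $p_A$ on $F_A$, the following hold.
\begin{enumerate}
\item[(i)] For $t\in A$, every cheapest member of $\cD_t$ meets $E$ exactly in $Z_A\cap F_t$.
\item[(ii)] The set $F_A\cup Z_A$ has a partition that gives each $t\in A$ a cheapest member of $\cD_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q'=q+\delta$ on $Z_A$ and $q'=q-\delta$ on $E\setminus Z_A$. Choose $\delta>0$ so small that $Z_A$ is still the unique minimizer of $q'$ over $\cA$.

We apply Fact~\ref{fact}(c) on the ground set $F_A\cup E$. For $t\in A$, let $f_t$ be $0$ on $\cD_t$ and $-\infty$ elsewhere. Add an outside buyer, with $f_0(Y)=q'(Y)$ for $Y\subseteq E$ and $f_0(Y)=-\infty$ otherwise. A partition in which $A$ receives $Z\in\cA$ has value $q'(E)-q'(Z)$. So in an optimal partition, the sets $(X_t)_{t\in A}$ partition $F_A\cup Z_A$, and the outside buyer holds $E\setminus Z_A$.

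Let $p$ be the vector given by Fact~\ref{fact}(c). Each $X_t$ minimizes $p$ over $\cD_t$. Optimality of the outside buyer's bundle gives
\[
p(e)\ge q(e)+\delta\quad\text{for }e\in Z_A,\qquad
p(e)\le q(e)-\delta\quad\text{for }e\in E\setminus Z_A.
\]
Let $p_A$ be the restriction of $p$ to $F_A$, and let $\hat p$ equal $p_A$ on $F_A$ and $q$ on $E$.

Fix $t\in A$. Each edge of $E$ has only one end in $A$, so $X_t\cap E=Z_A\cap F_t$. In passing from $p$ to $\hat p$, every crossing edge in $X_t$ therefore becomes cheaper by at least $\delta$. Every other crossing edge of $F_t$ becomes more expensive by at least $\delta$. For any $Y\in\cD_t$, we get
\[
\hat p(Y)-\hat p(X_t)\ \ge\ p(Y)-p(X_t)+\delta\,|(Y\sd X_t)\cap E|\ \ge\ \delta\,|(Y\sd X_t)\cap E|.
\]
This proves both claims.
\end{proof}

For $t\in A$, let $\cD'_t$ consist of the cheapest members of $\cD_t$ in Lemma~\ref{lem:side}, with their crossing edges deleted. By (i) and Fact~\ref{fact}(a), these families are M$^\natural$-convex. By (ii), they form a network with edge set $F_A$. We call it the \emph{reduced network} on $A$, and we define the reduced network on $B$ in the same way.

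\begin{algorithm}[ht]
\DontPrintSemicolon
\If{the network has at most one vertex}{Return the empty vector\;}
Choose a cut $(A,B)$ with as few edges as possible\;
$q\leftarrow$ Flex-Cut applied to the cut network\;
Obtain $p_A,p_B$ and the two reduced networks from Lemma~\ref{lem:side}\;
$q_A,q_B\leftarrow$ Break-Ties applied to the two reduced networks\;
For a small $\eta>0$, return $q$ on $E$, $p_A+\eta q_A$ on $F_A$, and $p_B+\eta q_B$ on $F_B$\;
\caption{Break-Ties\label{alg:ties}}
\end{algorithm}

\begin{lemma}\label{lem:glue}
Let $q$ be decisive for the cut network, and let $q_A$ and $q_B$ be decisive for the resulting reduced networks. For small enough $\eta>0$, the vector in the last line of Break-Ties is decisive for the whole network.
\end{lemma}
\begin{proof}
By symmetry, consider $t\in A$. Let $Y_t$ be the minimizer of $q_A$ over $\cD'_t$. By Lemma~\ref{lem:side}(i), the unique cheapest member of $\cD_t$ is $Y_t\cup(Z_A\cap F_t)$.

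Since $q_A$ is decisive, $Y_t$ belongs to an orientation of the reduced network on $A$. Add $Z_A\cap F_u$ to the part of each $u\in A$. This partitions $F_A\cup Z_A$ into members of the families of $A$. Since $q$ is decisive, $E\setminus Z_A\in\cB$, so the vertices of $B$ can partition all the remaining edges. We obtain an orientation that gives $t$ her cheapest set.
\end{proof}

Two more lemmas complete the proof. The first says that orderability survives both operations of the recursion. For the merging operation, it is a version of the classical fact that induction through a graph preserves strong base orderability~\cite{Bru71}. Both lemmas are proved in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:closed}
If $\cD_t$ is orderable for all $t\in A$, then $\cA$ is orderable. If $\cD_t$ is orderable, then so is $\cD'_t$.
\end{lemma}

The second connects networks to markets. A price vector is \emph{safe} if every bundle demanded by any buyer is her bundle in some lean allocation.

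\begin{lemma}\label{lem:market}
Every gross substitutes market in which no item is contested by three large buyers has an associated network with the following properties.
\begin{enumerate}
\item[(i)] Its multigraph is a subgraph of the conflict graph, and orderable buyers have orderable families.
\item[(ii)] It has no more orientations than the market has lean allocations.
\item[(iii)] If it has a decisive vector, then the market has a safe vector of positive prices.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider a network in which every vertex of a $6$-edge-connected subgraph has an orderable family. We show by induction on the number of vertices that Break-Ties returns a decisive vector. With at most one vertex there are no edges, and there is nothing to prove.

If the minimum cut has at most five edges, then Lemma~\ref{lem:four} gives the hypothesis of Lemma~\ref{lem:flex}. Otherwise the whole multigraph is $6$-edge-connected, so all its families are orderable, and Lemma~\ref{lem:closed} gives that hypothesis. In both cases, $q$ is decisive for the cut network. The reduced networks live on induced subgraphs and satisfy our assumption by Lemma~\ref{lem:closed}. Lemma~\ref{lem:glue} completes the induction.

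By Lemma~\ref{lem:market}, the market has safe prices, and we post them. Say that buyer $t$ arrives and takes $X$. Some lean allocation gives $X$ to $t$. Hence the lean allocations of the remaining market are exactly those that become lean for the original market when $X$ is given to $t$. In particular, no buyer contests a new item, and the new conflict graph is a subgraph of the old one.

Restricting a valuation to the remaining items preserves gross substitutes and unit demand. It also preserves orderability, since a removed item can be simulated by a high price. So the remaining market satisfies the hypotheses of the theorem, and we repeat. The final allocation is lean, and therefore optimal.
\end{proof}

\section{Markets with Two Optimal Allocations}
\label{sec:two}

The same recursion applies when ties are few, with no assumption on the valuations beyond gross substitutes. The following extends a theorem of~\cite{PX22} for multi-demand buyers.

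\begin{theorem}\label{thm:two}
Every gross substitutes market with at most two lean allocations admits an optimal dynamic pricing scheme. In particular, this holds if the market has at most two optimal allocations.
\end{theorem}
\begin{proof}
No item is contested by three buyers, and the number of lean allocations does not grow when a buyer leaves with a bundle demanded at safe prices. By Lemma~\ref{lem:market}, it suffices to find a decisive vector for every network with at most two orientations.

Orientations of a cut network or of a reduced network extend to orientations of the whole network, and distinct ones have distinct extensions. So these networks also have at most two orientations. By Lemma~\ref{lem:glue} and induction, we may assume that there are two vertices.

Let $X$ and $X'$ be all the splits, where possibly $X=X'$. Suppose that $H(X,X')$ has a cycle, and take $Z$ from Lemma~\ref{lem:cycle}. Let $\cB^*$ be the family of complements of members of $\cB$. The point
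\[
y=\tfrac12\left(\mathbf 1_{X\sd Z}+\mathbf 1_{X'}\right)=\tfrac12\left(\mathbf 1_{X}+\mathbf 1_{X'\sd Z}\right)
\]
lies in both $\mathrm{conv}(\cA)$ and $\mathrm{conv}(\cB^*)$. By Fact~\ref{fact}(f), it is a convex combination of $\mathbf 1_X$ and $\mathbf 1_{X'}$. But $X$ and $X'$ agree on the non-empty set $Z$, while $y$ equals $1/2$ there. So $H(X,X')$ is acyclic, and Flex-Cut returns a decisive vector.
\end{proof}

\section{Graphs and Two Buyers are Equivalent}
\label{sec:equiv}

Our last result shows that on graphs, additional buyers bring no additional obstacle. Its proof appears in Appendix~\ref{app:equiv}.

\begin{theorem}\label{thm:equiv}
The following statements are equivalent.
\begin{enumerate}
\item Every gross substitutes market with two buyers admits an optimal dynamic pricing scheme.
\item Every gross substitutes market in which no item is contested by three large buyers admits an optimal dynamic pricing scheme.
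\end{enumerate}
\end{theorem}

\appendix

\section{Graphs $\equiv$ Two Buyers}
\label{app:equiv}

Statement 2 of Theorem~\ref{thm:equiv} contains statement 1. For the converse, we use the following lemma.

\begin{lemma}\label{lem:convert}
If every two-buyer gross substitutes market admits an optimal dynamic pricing scheme, then every network on two vertices has a decisive vector.
\end{lemma}
\begin{proof}
Let the families be $\cA$ and $\cB$, on the edge set $E$. Put $d(X,\cA)=\min_{Y\in\cA}|X\sd Y|$. Define
\[
v_1(X)=2|X|-d(X,\cA)+d(\emptyset,\cA),
\]
and define $v_2$ from $\cB$ in the same way. Adding an item changes the distance by at most one, so these valuations are monotone.

The function $-d(\cdot,\cA)$ arises by convolving the concave indicator of $\cA$ with the separable concave function $-\|\cdot\|_1$ on $\mathbb Z^E$, and restricting to $\{0,1\}^E$. Both operations preserve M$^\natural$-concavity~\cite{Mur03}. Hence $v_1$ and $v_2$ are gross substitutes.

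Up to a constant, an allocation $(X,Y)$ has welfare $2|X\cup Y|-d(X,\cA)-d(Y,\cB)$. So the optimal allocations are exactly the orientations.

Let $p$ be the first price vector of an optimal scheme, and put $q(e)=p(e)-2$. Either buyer may come first and take any demanded bundle, so every such bundle belongs to an orientation. In particular, buyer $1$ demands only members of $\cA$. On $\cA$, her utility is a constant minus $q(X)$. Her demanded bundles are therefore exactly the minimizers of $q$ over $\cA$. The same holds for buyer $2$ and $\cB$. A small generic perturbation of $q$ selects one minimizer in each family, and it is decisive.
\end{proof}

Assume statement 1. By Lemmas~\ref{lem:convert} and~\ref{lem:glue} and induction on the number of vertices, every network has a decisive vector. By Lemma~\ref{lem:market}, every market in statement 2 has safe prices. As in the proof of Theorem~\ref{thm:main}, the market that remains after each arrival is again of this kind. This proves Theorem~\ref{thm:equiv}.

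\section{An Illustrative Example}
\label{app:example}

There are three buyers and six items $a,\dots,f$. Each buyer has two needs, and she gains one unit for each need that her bundle meets:
\[
1:\ \{a,b\},\{d,e\};\qquad 2:\ \{b,c\},\{e,f\};\qquad 3:\ \{c,d\},\{f,a\}.
\]
The conflict graph is a triangle with doubled edges.

{\bf Optimal welfare:} The optimum is $6$. It is attained by $(\{a,d\},\{b,e\},\{c,f\})$ and by $(\{b,e\},\{c,f\},\{a,d\})$.

{\bf Walrasian prices:} If all items cost $1/2$, each buyer demands any bundle that has one item for each of her needs. Buyer $1$ may take $\{a,e\}$, which belongs to no optimal allocation.

{\bf Pricing scheme:} Take $A=\{1\}$ and $B=\{2,3\}$, so that $E=\{a,b,d,e\}$. Side $B$ holds $c$ and $f$ internally. It therefore needs exactly one of $b,d$ and exactly one of $e,a$. The splits are $X=\{a,d\}$ and $X'=\{b,e\}$, and both sides are given the target $\{a,d\}$. The digraph $H(X,X')$ has arcs from $a$ and $d$ to $b$ and $e$, so $a$ and $d$ become cheap. Lemma~\ref{lem:side} places $c$ and $f$ in between. For instance, we may post
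\[
p_a=p_d=0.4,\qquad p_c=p_f=0.5,\qquad p_b=p_e=0.6.
\]
Buyer $1$ now demands $\{a,d\}$, as in the first optimal allocation. Buyers $2$ and $3$ demand $\{c,f\}$ and $\{a,d\}$, as in the second.

\section{Missing Proofs}
\label{app:proofs}

\noindent{\bf Proof of Lemma~\ref{lem:closed}:}
\begin{proof}
Let $Z,Z'\in\cA$, with partitions $(X_t)$ of $F_A\cup Z$ and $(X'_t)$ of $F_A\cup Z'$. Fix a pairing for $X_t,X'_t$ for each $t\in A$. Form a digraph on the items in $\bigcup_t(X_t\sd X'_t)$. For each pair of each $t$, draw an arc from its element in $X_t$ to its element in $X'_t$.

An item has at most one owner in each partition. So it has at most one outgoing and one incoming arc, and the components are directed paths and cycles. An item of $Z\cap Z'$ has the same owner in both partitions, and so it does not appear. An item of $Z\setminus Z'$ has no incoming arc, and an item of $Z'\setminus Z$ has no outgoing arc. Hence a component contains at most two items of $Z\sd Z'$. If it contains two, then one is in $Z$ and the other is in $Z'$, and we pair them.

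Let $C$ be any union of components. Assign the items of $C$ as in $(X'_t)$, and all other items as in $(X_t)$. Each $t$ receives a set between $X_t\cap X'_t$ and $X_t\cup X'_t$ that has exactly one element of each of her pairs. This set is in $\cD_t$, so $Z\sd(C\cap E)\in\cA$. Every set required by our pairs has this form, so they are a pairing for $Z,Z'$.

For the second claim, let $X,Y$ be cheapest members of $\cD_t$, and take a pairing for them. If $U$ is one of the sets it provides, then so is $U\sd(X\sd Y)$. The prices of these two sets add up to the same total as those of $X$ and $Y$, so both are cheapest. Deleting items on which all cheapest members agree does not affect the pairing.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:market}:}
\begin{proof}
Let $L_t$ be the set of items that $t$ contests. We first find positive prices $p^0$ such that:
\begin{enumerate}
\item[(P1)] every lean allocation gives every buyer a demanded bundle;
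\item[(P2)] every bundle demanded by $t$ is contained in $L_t$;
\item[(P3)] every bundle demanded by a unit-demand buyer is her bundle in some lean allocation.
\end{enumerate}

Choose $\epsilon>0$ so small that the lean allocations are exactly the maximizers of $\sum_t(v_t(X_t)-\epsilon|X_t|)$. A lean allocation gives a unit-demand buyer at most one item. Call such a buyer \emph{served} if she gets an item in every lean allocation. For $\gamma>0$, put
\[
f_t(X)=v_t(X)-\epsilon|X|+
\begin{cases}
-\gamma\,|X\cap L_t| & \text{if $t$ is served},\\
\phantom{-}\gamma\,|X\setminus L_t| & \text{otherwise}.
\end{cases}
\]
These functions are M$^\natural$-concave. The terms involving $\gamma$ have the same sum in every lean allocation. So for small $\gamma$, the maximizers of $\sum_t f_t(X_t)$ are still exactly the lean allocations.

Add a buyer with the zero valuation to hold the unsold items, and take $p$ from Fact~\ref{fact}(c). An item with a negative price is unsold in every lean allocation, so we may raise its price to zero. Let $p^0(s)=p(s)+\epsilon>0$, and let $U_t$ be the maximum of $f_t-p$.

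If $t$ is not served, her utility for $X$ at prices $p^0$ is at most $U_t-\gamma|X\setminus L_t|$. Her bundle in any lean allocation attains $U_t$. If $t$ is served, she demands at most one item, because prices are positive. Her utility for such a bundle $X$ is at most $U_t+\gamma|X\cap L_t|$, and her bundle in any lean allocation attains $U_t+\gamma$. This proves (P1) and (P2). It also shows that a served buyer does not demand the empty set, and (P3) follows.

Now fix a lean allocation $(O_t)$. For a large buyer $t$, let $P_t$ consist of the items of $O_t$ that no other large buyer contests. Let $F$ consist of all other items that this allocation gives to large buyers. Each item of $F$ is contested by exactly two large buyers, and we regard it as an edge between them. Thus $F_t=F\cap L_t$.

Let $r$ equal $-1$ on $\bigcup_t P_t$, $0$ on $F$, and $1$ on all other items. Put $p^1=p^0+\eta r$, where $\eta>0$ is small. By (P2), a bundle $X$ demanded by a large buyer $t$ at prices $p^0$ satisfies $r(X)\ge-|P_t|$. Equality holds exactly when $X=P_t\cup Y$ with $Y\subseteq F_t$, and it holds for $O_t$. So the demand family of $t$ at prices $p^1$ has the form $\{P_t\cup Y:Y\in\cD_t\}$.

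By Fact~\ref{fact}(a), each $\cD_t$ is M$^\natural$-convex. The sets $O_t\setminus P_t$ form an orientation, so we have a network. It satisfies (i), because $p^1$ is positive.

Given an orientation $(Y_t)$, give $P_t\cup Y_t$ to each large buyer and $O_t$ to each unit-demand buyer. This allocation uses the same items as $(O_t)$, and every buyer has the same utility at prices $p^0$. Hence it is lean. Distinct orientations give distinct allocations, which proves (ii).

Finally, let $q$ be decisive, and extend it by zero outside $F$. Post $p^1+\eta' q$, where $\eta'>0$ is small. A large buyer demands only $P_t\cup Y_t$, where $Y_t$ is her minimizer of $q$. This set is her bundle in a lean allocation, because $Y_t$ belongs to an orientation. A unit-demand buyer demands only bundles that she demanded at prices $p^0$, and (P3) applies. This proves (iii).
\end{proof}

\noindent{\bf Examples of orderable valuations:}
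Fix positive prices and two demanded bundles $X$ and $Y$.

\emph{Endowed assignment valuations.} Here $v(X)=w(X\cup T)-w(T)$, where $T$ is a fixed set of additional goods and $w$ is the maximum weight of a matching of goods to slots. Assignment valuations are the case $T=\emptyset$. Take optimal matchings for $X\cup T$ and for $Y\cup T$. Since prices are positive, they cover $X$ and $Y$, respectively. Each item of $X\sd Y$ is an end of a path in their symmetric difference. If both ends of a path are such items, then one is in $X$ and the other is in $Y$, and we pair them. Switching any collection of these paths in both matchings gives two bundles whose total utility is at least that of $X$ and $Y$. So both bundles are demanded.

\emph{Laminar concave valuations.} Here $v(X)=\sum_{C}g_C(|X\cap C|)$, where $C$ ranges over a laminar family and each $g_C$ is concave. Process the sets $C$ from smallest to largest. Within each, pair unpaired items of $X\setminus Y$ with unpaired items of $Y\setminus X$ for as long as possible. Let $U$ lie between $X\cap Y$ and $X\cup Y$ and contain exactly one element of each pair, and let $U'=U\sd(X\sd Y)$. For each $C$, the numbers $|U\cap C|$ and $|U'\cap C|$ lie between $|X\cap C|$ and $|Y\cap C|$, and they have the same sum as these two. By concavity, $v(U)+v(U')\ge v(X)+v(Y)$. The total price is unchanged, so $U$ is demanded.

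\emph{Weighted rank functions of strongly base orderable matroids.} The demanded bundles are the independent sets that maximize a linear function. Extend $X$ and $Y$ to bases. By the definition of strong base orderability, these bases have a pairing that covers their symmetric difference. Keep those pairs that lie within $X\sd Y$. Every set required by the kept pairs is contained in one of the bases provided by the full pairing, so it is independent. The last paragraph of the proof of Lemma~\ref{lem:closed} then shows that it is demanded.

\end{document}
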